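\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the groupoid picture for Toeplitz algebras of semigroup actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sundar showed that the Toeplitz algebra of a unital injective action, or of a surjective action, of a locally compact Ore semigroup is a reduced crossed product by the Wiener-Hopf groupoid. We give one short proof for both cases. Its main step is a change of variables in a product of Wiener-Hopf operators. The scalar case is not assumed, and the argument gives a groupoid crossed product for every action of a closed solid subsemigroup.
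\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 22A22; Secondary 46L55, 47B35.}
\tableofcontents

\section{Introduction}

Groupoids entered the theory of Wiener-Hopf operators with the work of Muhly and Renault \cite{MR}. Their description of the Wiener-Hopf algebra was developed by Nica \cite{Nica}, by Hilgert and Neeb \cite{HN}, and by Renault and Sundar \cite{RS}. Khoshkam and Skandalis \cite{KS97} studied Toeplitz algebras with coefficients in a $C^*$-algebra on which $\mathbb N$ or $[0,\infty)$ acts by endomorphisms. Sundar joined these two lines of work in \cite{S}. Our purpose is to simplify the proof of the main result of that paper.

The setting is as follows. Throughout, $G$ is a second countable locally compact Hausdorff group with left Haar measure $dg$ and modular function $\Delta$. We fix a closed subsemigroup $P\subset G$ which contains $e$ and is solid, meaning that $\Int(P)$ is dense in $P$. We also fix a separable $C^*$-algebra $A$ and a strongly continuous homomorphism $\alpha:P\to End(A)$ with $\alpha_e=id$. On the Hilbert $A$-module $E:=L^2(P)\otimes A$, put
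\[
(\pi(x)\xi)(a):=\alpha_a(x)\xi(a),\qquad (W_g\xi)(a):=\Delta(g)^{-\frac12}\xi(ag^{-1}),
\]
where $\xi$ is taken to be zero off $P$. The operators $\int\pi(f(g))W_g\,dg$ with $f\in C_c(G,A)$ generate the Toeplitz algebra $\mathfrak T(A,P,\alpha)$. Those with $f\in C_c(\Int(P),A)$ generate the $C^*$-subalgebra $A\rtimes_{red}P$. Two situations are treated in \cite{S}.
\begin{enumerate}
\item[(I)] $PP^{-1}=P^{-1}P=G$, $A$ is unital, and every $\alpha_a$ is unital and injective.
\item[(S)] $PP^{-1}=G$ and every $\alpha_a$ is surjective.
\end{enumerate}
In each, Sundar builds a bundle $\cla$ carrying an action of the Wiener-Hopf groupoid $\clg$ and proves that
\begin{equation}\label{goal}
A\rtimes_{red}P=\mathfrak T(A,P,\alpha)\cong\cla\rtimes_{red}\clg .
\end{equation}
See Theorems 5.8 and 6.12 and Propositions 5.10 and 6.14 of \cite{S} (we follow the arXiv numbering). The bundle comes from a dilation in case (I) and from quotients of $A$ in case (S). Each case then needs its own series of approximations in the convolution algebra of $\clg$, and both rest on the scalar density theorem, Proposition 3.5 of \cite{MR}.

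We replace these approximations, and the scalar theorem as well, by one observation. A product of $n+1$ Wiener-Hopf operators is an integral over $G^{n+1}$. The measure preserving substitution
\[
(s_1,s_2,\dots,s_{n+1})\mapsto(s_1,\ s_1s_2,\ \dots,\ s_1\cdots s_{n+1})
\]
turns its integrand into $n$ multiplication operators followed by one truncated translation. Integrals of the latter kind span the groupoid crossed product. This yields both the equality and the isomorphism in (\ref{goal}). We use a single bundle, obtained from an algebra of functions on $G$. The groupoid acts on it by translation, so continuity of the action takes one inequality. The cases (I) and (S) are distinguished only when the fibres are computed.

Several ingredients are borrowed. Our algebra of functions is a continuous version of the one that Sundar \cite{S18}, following \cite{KS97}, uses for arbitrary actions of discrete semigroups. The topological case is set aside in \cite{S18}, and it is the discrete theorem that is applied in \cite{HS1,HS2}. The fibre norms are given by an upper limit, as in Lemma 6.6 of \cite{S}. Factorising coefficients to make up for a missing unit is a device of \cite{S,S18}. The substitution above, for two variables, underlies the partition of unity argument in Proposition 5.7 of \cite{S}, and integrals over $G^n$ of products of range projections appear in \cite{S14}. No result of these papers is assumed. We quote only general facts about $C^*$-bundles, reduced crossed products and the Fell topology, together with Laca's dilation theorem, which is needed to define the bundle of \cite{S} in case (I).

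The plan of the paper is the following.

Sections 2 and 3 contain the preliminaries. In Section 4, we carry out the change of variables and deduce the equality in (\ref{goal}).

In Section 5, we construct the bundle and prove the isomorphism, with no Ore condition and no restriction on $\alpha$.

In Sections 6 and 7, we check that in cases (I) and (S) our dynamical system is the one in \cite{S}. The applications to Morita equivalence and $K$-theory given there therefore go through unchanged, and we do not repeat them.

\section{Bundles and groupoid crossed products}

This section lists the general facts that we use. A bundle always means an upper semi-continuous bundle of $C^*$-algebras. For the following, see Appendix C of \cite{W}, in particular C.20 and C.24--C.26.
\begin{enumerate}
\item[(B1)] Let $Y$ be a compact Hausdorff space and $D$ a $C(Y)$-algebra. Write $d_y$ for the image of $d\in D$ in $D_y:=D/\overline{C_0(Y\setminus\{y\})D}$. Then $\coprod_yD_y$ is a bundle over $Y$ for which the sections $y\mapsto d_y$ are continuous.
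\item[(B2)] Let $\sigma$ be a continuous section of a bundle. A net $(v_i)$, with $v_i$ in the fibre over $y_i$, converges to $\sigma(y)$ if and only if $y_i\to y$ and $\|v_i-\sigma(y_i)\|\to0$. So any family of continuous sections passing through every point determines the topology.
\item[(B3)] For a bundle over a locally compact Hausdorff space $Z$, a $C_0(Z)$-submodule of the continuous sections vanishing at infinity is uniformly dense provided that its values are dense in each fibre.
\end{enumerate}

Let $\clg$ be a locally compact Hausdorff groupoid with a Haar system $(\lambda^u)$. A groupoid dynamical system $(\cla,\clg,\beta)$ consists of a bundle $\cla$ over $\clg^{(0)}$ and isomorphisms $\beta_\gamma:\cla_{s(\gamma)}\to\cla_{r(\gamma)}$ such that $\beta_{\gamma\eta}=\beta_\gamma\beta_\eta$ and $(\gamma,v)\mapsto\beta_\gamma(v)$ is continuous. The convolution algebra $\Gamma_c(\clg,r^*\cla)$ acts from the left on its completion $\mathcal E$ as a Hilbert $\Gamma_0(\clg^{(0)},\cla)$-module, and $\cla\rtimes_{red}\clg$ is its closure in $\mathcal L(\mathcal E)$. See Section 3 of \cite{KS04}. We need two standard properties.
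\begin{enumerate}
\item[(R1)] Uniform convergence with supports in a fixed compact set implies convergence in $\cla\rtimes_{red}\clg$.
\item[(R2)] A surjective $*$-homomorphism $\epsilon:\cla_u\to C$ induces a representation $\Lambda_\epsilon$ of $\cla\rtimes_{red}\clg$ on $\mathcal E\otimes_\epsilon C\cong L^2(\clg^u,\lambda^u)\otimes C$. For $\psi\in\Gamma_c(\clg,r^*\cla)$,
\[
(\Lambda_\epsilon(\psi)\xi)(\gamma)=\int\epsilon\big(\beta_\gamma(\psi(\gamma^{-1}\eta))\big)\xi(\eta)\,d\lambda^u(\eta).
\]
If a family of such maps $\epsilon$, composed with the evaluations at their base points, separates the elements of $\Gamma_0(\clg^{(0)},\cla)$, then the $\Lambda_\epsilon$ are jointly faithful. (If $\Lambda_\epsilon(S)=0$, then $\epsilon$ kills $\langle S\zeta,S\zeta\rangle(u)$ for every $\zeta\in\mathcal E$.)
\end{enumerate}

\section{The Wiener-Hopf groupoid}

The material in this section is essentially from \cite{HN} and \cite{RS}. We give the proofs, since they are brief and show where the Ore condition is not needed.

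The Fell topology on the set of closed subsets of $G$ is generated by the sets $\{X:X\cap K=\emptyset\}$ with $K$ compact and $\{X:X\cap O\neq\emptyset\}$ with $O$ open. It is compact and metrisable (\cite{Beer}, Chapter 5), and the action $(X,g)\mapsto Xg$ is continuous (\cite{HN}, Prop.\ I.5). Put
\[
\tau(g):=P^{-1}g,\qquad Y:=\overline{\tau(G)},\qquad\Omega:=\overline{\tau(P)}.
\]
Then $Y$ is a compact $G$-space. Note that $g^{-1}\in\tau(h)$ if and only if $hg\in P$.

\begin{lmma}\label{fell}
Let $X\in Y$.
\begin{enumerate}
\item[(1)] $\Int(P)^{-1}X\subset\Int(X)$, $\Int(X)$ is dense in $X$, and $\partial X$ is a null set.
\item[(2)] If $X_n\to X$ in $Y$, then $1_{X_n}\to1_X$ pointwise off $\partial X$.
\item[(3)] If $e\in X$ and $\tau(h_n)\to X$, then there are a subsequence $(h_{n_j})$ and elements $c_j\to e$ such that $h_{n_j}c_j\in P$.
\item[(4)] $X\in\Omega$ if and only if $e\in X$.
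\end{enumerate}
\end{lmma}
\textit{Proof.} The inclusion $P^{-1}X\subset X$ holds on $\tau(G)$ and passes to limits. So $\Int(P)^{-1}X$ is an open subset of $X$. It is dense in $X$, as there is a sequence $c_j\to e$ in $\Int(P)$. If $K\subset\partial X$ is compact, then $c_j^{-1}K\subset\Int(X)$ is disjoint from $K$, while $1_{c_j^{-1}K}\to1_K$ in $L^1(G)$. Hence $K$ is null, and (1) follows.

If $g\notin X$, then $g\notin X_n$ eventually, since $\{g\}$ is compact. If $g\in\Int(X)$, then $X$ meets the open set $\Int(P)g$. So does $X_n$ eventually, and then $g\in P^{-1}X_n\subset X_n$. This gives (2).

If $e\in X$, then $c_j^{-1}\in\Int(X)$. By (2), for fixed $j$ and large $n$ we have $c_j^{-1}\in\tau(h_n)$, that is, $h_nc_j\in P$. This gives (3), and shows that $X=\lim\tau(h_{n_j}c_j)\in\Omega$. Conversely, $\{X:e\in X\}$ is closed and contains $\tau(P)$. \hfill $\Box$

\begin{crlre}\label{cont}
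If $u$ is a continuous compactly supported function from $G$ to a Banach space, then $X\mapsto\int_{X^{-1}}u(g)\,dg$ is continuous on $Y$. The functions $\chi_f(X):=\int_{X^{-1}}f(g)\,dg$, $f\in C_c(G)$, generate a dense unital $*$-subalgebra of $C(Y)$ once the constants are adjoined.
\end{crlre}
\textit{Proof.} Continuity follows from dominated convergence. Two elements of $Y$ which differ by a null set are equal, because each is the closure of its interior. So the $\chi_f$ separate points, and the Stone-Weierstrass theorem applies. \hfill $\Box$

\medskip
The Wiener-Hopf groupoid $\clg$ is the reduction of $Y\rtimes G$ to $\Omega$. By Lemma \ref{fell}(4),
\[
\clg=\{(X,g):X\in\Omega,\ g\in X^{-1}\},\qquad(X,g)(Xg,h)=(X,gh),
\]
which is a closed subset of $\Omega\times G$. The measures $\lambda^X:=1_{X^{-1}}(g)\,dg$ form a Haar system. They are plainly left invariant, they have full support by Lemma \ref{fell}(1), and continuity follows by extending an element of $C_c(\clg)$ to $C_c(\Omega\times G)$ and using dominated convergence.

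The Ore condition will be used through the next lemma.

\begin{lmma}\label{ore}
If $PP^{-1}=G$ and $K\subset G$ is compact, then $Kb\subset\Int(P)$ for some $b\in\Int(P)$.
\end{lmma}
\textit{Proof.} The set $\Int(P)$ is a two sided ideal of $P$, and $ab^{-1}=(ac)(bc)^{-1}$. Hence the open sets $O_b:=\Int(P)b^{-1}$, $b\in\Int(P)$, cover $G$, and $O_b\subset O_{bc}$ for $c\in P$. Given $b_1,b_2$, write $b_1^{-1}b_2=c_1c_2^{-1}$ with $c_i\in P$. Then $b_1c_1=b_2c_2$, so the cover is directed. Thus one $O_b$ contains $K$. \hfill $\Box$

\section{Products of Wiener-Hopf operators}

Let $U$ be the right regular representation on $L^2(G)\otimes A$, so that $(U_g\xi)(h)=\Delta(g)^{\frac12}\xi(hg)$, and let $p$ be the projection onto $E$. Operators on $E$ are extended by zero on its complement. For $g\in G$ and $f\in C_c(G)$, put
\[
T_g:=pU_gp=W_{g^{-1}},\qquad T(f):=\int f(g)T_g\,dg .
\]
Integrals of operators are taken in the strict sense. We have $T(f)^*=T(f^*)$, where $f^*(g)=\Delta(g)^{-1}\overline{f(g^{-1})}$. Since elementary tensors are $L^1$-dense among the symbols,
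\begin{align*}
\mathfrak T(A,P,\alpha)&=C^*\{\pi(x)T(f):x\in A,\ f\in C_c(G)\},\\
A\rtimes_{red}P&=C^*\{\pi(x)T(f):x\in A,\ f\in C_c(\Int(P)^{-1})\}.
\end{align*}

\textit{Notation:} Let $A^+$ be $A$ with a new unit $1$ adjoined, even if $A$ is unital, and set $\alpha_a(1)=1$ and $\pi(1)=p$. For a bounded continuous function $d:G\to A^+$, let $M(d)$ be the operator of multiplication by $d|_P$ on $E$. For $x\in A^+$, let $\widehat x(h)$ be $\alpha_h(x)$ if $h\in P$ and $0$ otherwise. For $f\in C_c(G)$, define
\[
[x,f](h):=\int f(g)\,\widehat x(hg)\,dg\qquad(h\in G).
\]
Writing $(\beta_gd)(h):=d(hg)$, we have
\begin{equation}\label{basic}
\begin{aligned}
\|[x,f]\|_\infty&\leq\|x\|\,\|f\|_1, &\qquad [x,f]^*&=[x^*,\overline f\,],\\
\beta_g[x,f]&=[x,f(g^{-1}\,\cdot\,)], &\qquad [1,f]&=\chi_f\circ\tau .
\end{aligned}
\end{equation}
In particular $g\mapsto\beta_g[x,f]$ is norm continuous, and $[x,f]$ is a continuous function.

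Fix non-negative functions $\phi_m\in C_c(\Int(P))$ of integral one whose supports eventually lie in any given neighbourhood of $e$. For $a\in P$, we have $[x,\phi_m](a)=\alpha_a\big(\int\phi_m(b)\alpha_b(x)\,db\big)$. Therefore
\begin{equation}\label{smooth}
[x,\phi_m]\to\widehat x\ \text{ uniformly on }P,\qquad M([x,\phi_m])\to\pi(x)\ \text{ in norm.}
\end{equation}

The following lemma is the main step of the paper.

\begin{lmma}\label{key}
Let $x_1,\dots,x_n\in A^+$ and $f_1,\dots,f_{n+1}\in C_c(G)$. Put
\[
\Phi(s_1,\dots,s_{n+1}):=f_1(s_1)f_2(s_1s_2)\cdots f_{n+1}(s_1\cdots s_{n+1}).
\]
Let $O_i\subset G$ be open sets such that $\Phi$ vanishes off $O_1\times\cdots\times O_{n+1}$ (for example, $O_i=G$). Then $M([x_1,f_1]\cdots[x_n,f_n])\,T(f_{n+1})$ lies in the closed linear span of the words
\begin{equation}\label{word}
T(k_1)\pi(x_1)T(k_2)\pi(x_2)\cdots\pi(x_n)T(k_{n+1}),\qquad k_i\in C_c(O_i).
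\end{equation}
\end{lmma}
\textit{Proof.} On $L^2(G)\otimes A$, the operator $U_g\pi(x)U_g^*$ is multiplication by $h\mapsto\widehat x(hg)$. So by Fubini's theorem, $\int f(g)U_g\pi(x)U_g^*\,dg$ is multiplication by $[x,f]$. Multiplication operators commute with $p$. Hence the operator in the statement equals
\[
\int_{G^{n+1}}f_1(g_1)\cdots f_{n+1}(g_{n+1})\;p\,U_{g_1}\pi(x_1)U_{g_1^{-1}g_2}\pi(x_2)\cdots\pi(x_n)U_{g_n^{-1}g_{n+1}}\,p\;dg .
\]
Substitute $g_i=s_1\cdots s_i$, which preserves the measure by left invariance. As $\pi(x_i)=p\pi(x_i)p$, we obtain
\[
\int_{G^{n+1}}\Phi(s)\;T_{s_1}\pi(x_1)T_{s_2}\pi(x_2)\cdots\pi(x_n)T_{s_{n+1}}\,ds .
\]
This expression is linear in $\Phi$, and its norm is at most $\|\Phi\|_1\prod_i\|x_i\|$. With $k_1\otimes\cdots\otimes k_{n+1}$ in place of $\Phi$, it is the word (\ref{word}). Such tensors span a dense subspace of $L^1(O_1\times\cdots\times O_{n+1})$, and the lemma follows. \hfill $\Box$

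\medskip
As a first application, we obtain the equality in (\ref{goal}). Call $\alpha$ \emph{non-degenerate} if $\alpha_a(A)A$ spans a dense subspace of $A$ for every $a\in P$. Unital actions and surjective actions are non-degenerate.

\begin{ppsn}\label{equal}
If $PP^{-1}=G$ and $\alpha$ is non-degenerate, then $\mathfrak T(A,P,\alpha)=A\rtimes_{red}P$.
\end{ppsn}
\textit{Proof.} Write $\mathfrak B:=A\rtimes_{red}P$, $C_+:=C_c(\Int(P))$ and $C_-:=C_c(\Int(P)^{-1})$. Then $\mathfrak B$ is generated by $\pi(A)T(C_-)$ and its adjoint $T(C_+)\pi(A)$.

\textit{Step 1: $T(k)\mathfrak B\subset\mathfrak B$ for $k\in C_+\cup C_-$.} For a unital action this is clear, as $T(k)\in\mathfrak B$. In general, let $(u_n)$ be an approximate unit of $A$, and consider the closed right ideal $\mathcal R:=\{S\in\mathcal L_A(E):\|\pi(u_n)S-S\|\to0\}$. For $a\in P$ and $x\in A$, the relation $T_a\pi(x)=\pi(\alpha_a(x))T_a$ gives
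\begin{align*}
\pi(1-u_n)T_a\pi(x)&=\pi\big((1-u_n)\alpha_a(x)\big)T_a,\\
\pi(1-u_n)T_{a^{-1}}\pi(x)&=T_{a^{-1}}\pi\big((1-\alpha_a(u_n))x\big).
\end{align*}
Both tend to zero in norm, the second by non-degeneracy. By dominated convergence, $T(k)\pi(A)\subset\mathcal R$. Also $\pi(A)\subset\mathcal R$, and so $\mathfrak B\subset\mathcal R$. For $S\in\mathfrak B$ we thus have
\[
T(k)S=\lim_nT(k)\pi(u_n)S\in\mathcal R,\qquad\text{and hence}\qquad T(k)S=\lim_n\pi(u_n)T(k)S .
\]
The first sequence lies in $\mathfrak B$ if $k\in C_+$, and the second does if $k\in C_-$.

\textit{Step 2: $T(f)\mathfrak B\subset\mathfrak B$ and $\mathfrak BT(f)\subset\mathfrak B$ for $f\in C_c(G)$.} Apply Lemma \ref{ore} to $K=\supp(f)^{-1}$. Choose $\phi\in C_+$ of integral one, supported so near $b$ that $K\supp(\phi)\subset\Int(P)$. Then $\phi(s_1)f(s_1s_2)$ vanishes off $\Int(P)\times\Int(P)^{-1}$, and $[1,\phi]=1$ on $P$. By Lemma \ref{key}, $T(f)=M([1,\phi])T(f)$ is in the closed span of $T(C_+)T(C_-)$. Step 1 gives the first inclusion, and taking adjoints gives the second.

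\textit{Step 3.} Let $x\in A$ and $f\in C_c(G)$. By Lemma \ref{key}, $M([x,\phi_m])T(f)$ is in the closed span of $T(C_+)\pi(x)T(C_c(G))$, which lies in $\mathfrak B$ by Step 2. Now (\ref{smooth}) shows that $\pi(x)T(f)\in\mathfrak B$. \hfill $\Box$

\begin{rmrk}\rm
Non-degeneracy cannot be dropped. Take $P=\mathbb N\subset\mathbb Z$, $A=\mathbb C$ and $\alpha_n=0$ for $n\geq1$. Then $A\rtimes_{red}P$ is one dimensional, whereas $\mathfrak T(A,P,\alpha)=\mathcal K(\ell^2(\mathbb N))$.
\end{rmrk}

\section{The Toeplitz algebra as a groupoid crossed product}

In this section, $\alpha$ is arbitrary and $P$ need not be Ore. Inside the bounded continuous functions from $G$ to $A$, consider the $C^*$-algebras
\begin{align*}
D_0&:=C^*\{[x,f]:x\in A,\ f\in C_c(G)\},\\
D&:=\overline{\operatorname{span}}\{(\theta\circ\tau)d:\theta\in C(Y),\ d\in D_0\}.
\end{align*}
Then $D$ is a separable $C(Y)$-algebra. By (\ref{basic}) and the compactness of $Y$, translation $\beta$ is a strongly continuous action of $G$ on $D$. Let
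\[
\cla:=\coprod_{X\in\Omega}D_X
\]
be the restriction to $\Omega$ of the bundle given by (B1).

\begin{lmma}\label{norm}
For $d\in D$ and $X\in Y$, the norm $\|d_X\|$ is the largest value of $\limsup_n\|d(h_n)\|$ over all sequences $(h_n)$ in $G$ with $\tau(h_n)\to X$. If $X\in\Omega$, this value is attained by a sequence in $P$.
\end{lmma}
\textit{Proof.} As $Y$ is metrisable, the largest value exists and equals
\[
N(d):=\inf_O\ \sup\{\|d(h)\|:\tau(h)\in O\},
\]
where $O$ runs over the neighbourhoods of $X$. The seminorm $N$ is dominated by the norm and vanishes on $C_0(Y\setminus\{X\})D$. So $N(d)\leq\|d_X\|$. Given $O$, choose $\theta\in C(Y)$ supported in $O$ with $0\leq\theta\leq1=\theta(X)$. Then $\|d_X\|\leq\|(\theta\circ\tau)d\|\leq\sup_{\tau(h)\in O}\|d(h)\|$. Thus $N(d)=\|d_X\|$.

Now let $X\in\Omega$. Choose $(h_n)$ with $\tau(h_n)\to X$ and $\|d(h_n)\|\to\|d_X\|$, and let $a_j:=h_{n_j}c_j\in P$ be as in Lemma \ref{fell}(3). Then $\tau(a_j)\to X$ and $\|d(a_j)-d(h_{n_j})\|\leq\|\beta_{c_j}d-d\|\to0$. \hfill $\Box$

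\medskip
By the lemma, $\|(\beta_gd)_X\|=\|d_{Xg}\|$. So for $(X,g)\in\clg$, the formula
\[
\beta_{(X,g)}(d_{Xg}):=(\beta_gd)_X
\]
defines an isomorphism $D_{Xg}\to D_X$, and these maps respect composition. Suppose that $(X_i,g_i)\to(X,g)$ and that $v_i\in D_{X_ig_i}$ converges to $d_{Xg}$. Then
\[
\|\beta_{(X_i,g_i)}(v_i)-(\beta_gd)_{X_i}\|\leq\|v_i-d_{X_ig_i}\|+\|\beta_{g_i}d-\beta_gd\|\to0 .
\]
By (B2), $(\cla,\clg,\beta)$ is a groupoid dynamical system.

\begin{ppsn}\label{rep}
There is a faithful representation $\Lambda$ of $\cla\rtimes_{red}\clg$ on $E$ whose range is
\[
\mathfrak C:=\overline{\operatorname{span}}\{M(d)T(f):d\in D,\ f\in C_c(G)\}.
\]
In particular, $\mathfrak C$ is a $C^*$-algebra.
\end{ppsn}
\textit{Proof.} For $a\in P$, Lemma \ref{norm} shows that $\epsilon_a(d_{\tau(a)}):=d(a)$ defines a $*$-homomorphism $\epsilon_a:D_{\tau(a)}\to A$. It is onto, since $(\beta_{a^{-1}}[x,\phi_m])(a)\to x$ by (\ref{smooth}). The $*$-homomorphism $D\to\Gamma(\Omega,\cla)$ has dense range by (B3), so every continuous section has the form $X\mapsto d_X$. If all the $\epsilon_a$ kill this section, then $d|_P=0$, and the section is zero by the last part of Lemma \ref{norm}. By (R2), the representations $\Lambda_{\epsilon_c}$, $c\in P$, are jointly faithful.

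Fix $c\in P$. The map $a\mapsto\gamma_a:=(\tau(c),c^{-1}a)$ is a measure preserving homeomorphism of $P$ onto $\clg^{\tau(c)}$. We have $\gamma_a^{-1}\gamma_b=(\tau(a),a^{-1}b)$ and $\epsilon_c\circ\beta_{\gamma_a}=\epsilon_a$. So $\Lambda_{\epsilon_c}$ is unitarily equivalent to the representation on $E$ given by
\[
(\Lambda(\psi)\xi)(a)=\int_P\epsilon_a\big(\psi(\tau(a),a^{-1}b)\big)\xi(b)\,db .
\]
This does not depend on $c$. Hence $\Lambda$ is faithful.

For $d\in D$ and $f\in C_c(G)$, put $(d\otimes f)(X,g):=f(g)d_X$. Setting $b=ag$ above, we get
\[
\Lambda(d\otimes f)=M(d)\,T(\Delta^{-\frac12}f).
\]
The sections $d\otimes f$ pass through every point of $r^*\cla$, and their uniformly closed span is a $C_0(\clg)$-module by the Stone-Weierstrass theorem. By (B3), any $\psi\in\Gamma_c(\clg,r^*\cla)$ is a uniform limit of sums of such sections. Multiplying by a function in $C_c(G)$ which equals one on the projection of $\supp(\psi)$ to $G$, we can keep the supports in a fixed compact set. By (R1), the range of $\Lambda$ is $\mathfrak C$. \hfill $\Box$

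\begin{thm}\label{main}
For every strongly continuous action $\alpha$ of $P$ on $A$, the map $\Lambda$ is an isomorphism of $\cla\rtimes_{red}\clg$ onto $\mathfrak T(A,P,\alpha)$.
\end{thm}
\textit{Proof.} Write $\mathfrak T:=\mathfrak T(A,P,\alpha)$. By (\ref{smooth}), the $C^*$-algebra $\mathfrak C$ contains the generators $\pi(x)T(f)$ of $\mathfrak T$. It remains to show that $M(d)T(f)\in\mathfrak T$ for $d\in D$ and $f\in C_c(G)$.

By Corollary \ref{cont} and (\ref{basic}), $D$ is the closed span of the elements $[1,k_1]\cdots[1,k_l]\,w$, where $l\geq0$, $k_i\in C_c(G)$ and $w\in D_0$ is positive. The functions $[1,k_i]$ are scalar valued. So with $v=w^{1/(l+1)}$, such an element equals
\[
v\,[1,k_1]\,v\,[1,k_2]\cdots v\,[1,k_l]\,v .
\]
Approximate $v$ by sums of products of generators of $D_0$. We may then assume that $d=[x_1,f_1]\cdots[x_n,f_n]$, where $x_i\in A\cup\{1\}$ and each $x_i$ equal to $1$ stands between two elements of $A$.

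By Lemma \ref{key}, it suffices to show that the corresponding words (\ref{word}) lie in $\mathfrak T$. Cut such a word at each factor $\pi(1)$, which is the identity of $E$. Each piece has the form
\[
T(k_0)\pi(y_1)T(k_1)\cdots\pi(y_m)T(k_m),\qquad m\geq1,\ y_i\in A,\ k_i\in C_c(G).
\]
Write $y_1=y^*z$ with $y,z\in A$. The piece becomes
\[
\big(\pi(y)T(k_0^*)\big)^*\,\big(\pi(z)T(k_1)\big)\,\big(\pi(y_2)T(k_2)\big)\cdots\big(\pi(y_m)T(k_m)\big),
\]
which lies in $\mathfrak T$. \hfill $\Box$

\section{The injective case}

Assume (I). We first recall the dynamical system of Section 5 of \cite{S}. Since $P^{-1}P=G$, Laca's theorem (\cite{Laca}, Thm.\ 2.1.1), applied to $G$ as a discrete group, provides a $C^*$-algebra $B\supset A$ and an action $\alpha:G\to Aut(B)$ which extends the given one, such that $\bigcup_{a\in P}\alpha_a^{-1}(A)$ is dense in $B$. For $x\in A$, the map $g\mapsto\alpha_g(x)$ is continuous on each open set $a^{-1}\Int(P)$, $a\in P$, and these sets cover $G$. As the translates of $A$ are dense, the action on $B$ is strongly continuous. Put
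\[
B_X:=C^*\{\alpha_g(x):g\in X^{-1},\ x\in A\},\qquad\cla_I:=\{(X,y)\in\Omega\times B:y\in B_X\}.
\]
The topology of $\cla_I$ is inherited from $\Omega\times B$, and $(X,g)\in\clg$ acts by $\alpha_g:B_{Xg}\to B_X$.

\begin{thm}
In case (I), $\cla$ is $\clg$-equivariantly isomorphic to $\cla_I$. Hence $A\rtimes_{red}P=\mathfrak T(A,P,\alpha)\cong\cla_I\rtimes_{red}\clg$.
\end{thm}
\textit{Proof.} For $F\in C(Y,B)$ and $h\in G$, put $\Theta(F)(h):=\alpha_h(F(\tau(h)))$. Then $\Theta$ is an isometric $C(Y)$-linear $*$-homomorphism into the bounded functions from $G$ to $B$. For $x\in A$ and $f\in C_c(G)$, the function
\[
F_{x,f}(X):=\int_{X^{-1}}f(g)\alpha_g(x)\,dg
\]
(compare Lemma 5.1 of \cite{S}) is continuous by Corollary \ref{cont}, and $\Theta(F_{x,f})=[x,f]$. So each $d\in D$ equals $\Theta(F_d)$ for a unique $F_d\in C(Y,B)$.

Let $X\in\Omega$. By Lemma \ref{norm}, $\|d_X\|=\|F_d(X)\|$. Thus $d_X\mapsto F_d(X)$ is an isomorphism of $D_X$ onto the $C^*$-algebra generated by the elements $F_{x,f}(X)$. These lie in $B_X$, and they approximate $\alpha_g(x)$ for every $g\in\Int(X^{-1})$. As $\Int(X)$ is dense in $X$, they generate $B_X$. The resulting bijection $\cla\to\cla_I$ is a homeomorphism by (B2) and the continuity of the $F_d$. It is equivariant because $F_{\beta_gd}(X)=\alpha_g(F_d(Xg))$, as one sees by applying $\Theta$. The last assertion follows from Proposition \ref{equal} and Theorem \ref{main}. \hfill $\Box$

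\section{The surjective case}

Assume (S). The bundle of Section 6 of \cite{S} is $\cla_S:=\coprod_{X\in\Omega}A/I_X$, where
\[
I_X:=\{x\in A:\alpha_{a_n}(x)\to0\text{ whenever }a_n\in P\text{ and }\tau(a_n)\to X\}.
\]
It has the bundle topology for which the sections $X\mapsto x+I_X$ are continuous. For $a\in P$, the arrow $(X,a)$ sends $x+I_{Xa}$ to $\alpha_a(x)+I_X$. This determines the action of $\clg$, since $(X,g)=(X,a)(Xg,b)^{-1}$ when $g=ab^{-1}$. We do not assume that these prescriptions define a dynamical system, as this comes out of the proof below.

\begin{thm}
In case (S), $\cla$ is $\clg$-equivariantly isomorphic to $\cla_S$. Hence $A\rtimes_{red}P=\mathfrak T(A,P,\alpha)\cong\cla_S\rtimes_{red}\clg$.
\end{thm}
\textit{Proof.} The $*$-homomorphism $d\mapsto d|_P$ on $D$ has closed range. So by (\ref{smooth}), for $x\in A$ there is $d\in D$ with $d(a)=\alpha_a(x)$ for all $a\in P$. Put $q_X(x):=d_X$ for $X\in\Omega$. By Lemma \ref{norm}, $q_X:A\to D_X$ is a well defined $*$-homomorphism with kernel $I_X$. The section $X\mapsto q_X(x)$ is continuous. For $a,h\in P$ we have $(\beta_ad)(h)=\alpha_h(\alpha_a(x))$, and therefore
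\[
\beta_{(X,a)}(q_{Xa}(x))=q_X(\alpha_a(x)).
\]
In view of (B2), it remains only to show that $q_X$ is onto.

The fibre $D_X$ is generated by the elements $[x,f]_X$ with $x\in A$ and $f\in C_c(G)$. By Lemma \ref{ore}, choose $b\in P$ with $\supp(f)b\subset\Int(P)$, and write $x=\alpha_b(y)$. The function
\[
F(Z):=\int_{Z^{-1}}f(g)\alpha_{gb}(y)\,dg
\]
from $\Omega$ to $A$ is continuous by Corollary \ref{cont}, and $[x,f](a)=\alpha_a(F(\tau(a)))$ for $a\in P$. If $a_n\in P$ and $\tau(a_n)\to X$, then
\[
\|[x,f](a_n)-\alpha_{a_n}(F(X))\|\leq\|F(\tau(a_n))-F(X)\|\to0 .
\]
By Lemma \ref{norm}, $[x,f]_X=q_X(F(X))$. Thus $q_X$ is onto. The last assertion again follows from Proposition \ref{equal} and Theorem \ref{main}. \hfill $\Box$

\end{document}
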